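# A short proof of the Hopkins–Quick theorem on Hodge filtered complex bordism

Claude

*Autonomous unpublished manuscript*

## Introduction

A *variety* is a smooth separated scheme of finite type over $\mathbb C$. Closed subsets may be singular, and codimensions are taken componentwise.

Let $E$ be a spectrum with $\pi_{\rm odd}E\otimes\mathbb Q=0$. Hopkins and Quick [HQ] defined Hodge filtered groups $E_{\mathcal D}^n(p)(X)$ for complex manifolds and $E_{\log}^n(p)(X)$ for varieties. For $E=H\mathbb Z$ these are Deligne and Deligne–Beilinson cohomology. Let $L=MU^{2*}(\mathrm{pt})$, let $I\subset L$ be the ideal generated by the elements of negative degree, and put
$$A^p(X)=MU_{\log}^{2p}(p)(X),\qquad B^*(X)=A^*(X)/IA^*(X)=A^*(X)\otimes_{MU^*}\mathbb Z .$$

The following statement collects the main results of [HQ].

**Theorem (Hopkins–Quick).**

1. For $X$ compact Kähler there is an exact sequence
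$$0\to J_E^{2p-1}(X)\to E_{\mathcal D}^{2p}(p)(X)\to \mathrm{Hdg}_E^{2p}(X)\to 0 .$$
It is natural in $X$ and $E$, and is Deligne's sequence for $E=H\mathbb Z$. Moreover $J_E^{2p-1}(X)\cong E^{2p-1}(X)\otimes\mathbb R/\mathbb Z$, and this is a compact complex torus when $E^{2p-1}(X)$ is finitely generated.
2. $E_{\log}$ is $\mathbb A^1$-invariant and satisfies Nisnevich excision. The theories $MU_{\mathcal D}$ and $MU_{\log}$ are multiplicative, and $MU_{\log}$ satisfies the projective bundle formula.
3. A projective morphism $f:Y\to X$ of codimension $d$ between quasi-projective varieties has a transfer
$$f_*:MU_{\log}^n(p)(Y)\to MU_{\log}^{n+2d}(p+d)(X).$$
Transfers are functorial, satisfy the projection formula and transverse base change, and lift the topological transfers. The rule $[f]\mapsto f_*1$ is a natural ring homomorphism from algebraic cobordism $\Omega^*(X)$ to $A^*(X)$.
4. For $X$ quasi-projective there is a ring homomorphism $\mathrm{cl}:CH^*(X)\to B^*(X)$. It commutes with pullbacks and projective pushforwards, and lifts the Deligne–Beilinson cycle map.

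### Earlier proofs

The proof in [HQ] first develops the homotopy theory of presheaves of symmetric spectra. It obtains (3) from Panin's theory of oriented cohomology [P]. It obtains (4) from the isomorphism $\Omega^*\otimes_L\mathbb Z\cong CH^*$, a main theorem of the book [LM]. Déglise [Dg] gives another general construction of transfers.

Haus and Quick [HaQ] use a cycle model with currents and Chern–Simons forms to construct transfers in $MU_{\mathcal D}$ for all proper holomorphic maps. That analytic extension is not reproved here. Totaro [T] proved the topological analogue of (4).

### What is new

The proof below uses neither a general theory of transfers nor the isomorphism $\Omega^*\otimes_L\mathbb Z\cong CH^*$. Two observations replace them.

* **The identities needed for transfers are pulled back from Grassmannians** (§3). There $A^*=MU^{2*}$, so the identities are already known from topology. No splitting principle or formal group law calculation is needed.
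* **Quillen's theorem on the generators of $MU^*(X)$ holds for $A^*(X)$** (Proposition 4). The reason is that unstable cobordism operations preserve Hodge classes. This proposition appears to be new. It gives a direct proof of (4), with no algebraic cobordism.

Part (1) is Deligne's long exact sequence argument, as in [HQ]. Here it follows at once from the definition, which is a single pullback of spectra for each $X$.

Several devices are borrowed. Defining transfers by deformation to the normal bundle and factorization through projective space is standard [F, P, Dg]. Lifting characteristic classes from the universal case is Beilinson's idea [B]. Step 1 of §5 is Totaro's argument [T, §3].

### Results used

We use standard topology, including Thom isomorphisms, transfers and the projective bundle formula in $MU$. We also use Hironaka's resolution theorems, basic properties of Chow groups [F], and the following three facts.

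**(D)** (Deligne [D].) For $Z$ closed in a variety $X$, the group $H^n_Z(X)=H^n(X,X-Z)$ has a functorial mixed Hodge structure. The relative hypercohomology of logarithmic forms of degree $\ge q$ maps isomorphically onto $F^qH^n_Z(X;\mathbb C)$. Morphisms of mixed Hodge structures are strict for $F$. The Thom and projective bundle isomorphisms respect these structures, with the usual Tate twists.

**(J)** (Jouanolou–Thomason [W, §4].) Every variety $X$ has a torsor $\tilde X\to X$ under a vector bundle with $\tilde X$ affine.

**(Q)** (Quillen [Q]; see [T, Theorem 2.1].) On a finite connected complex $K$, a cobordism class of degree $\le0$ that vanishes at a point lies in $I\cdot MU^*(K)$.

The universal property that characterizes $\Omega^*$ is used only for the last sentence of (3).

## 1. The definition and the exact sequence

We regard cochain complexes as spectra, with $\pi_{-n}=H^n$. Commutative differential graded algebras then become commutative ($E_\infty$) ring spectra.

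Put $V_j=\pi_{2j}E\otimes\mathbb C$ and $V=\bigoplus_jV_j[2j]$. Homotopy classes of maps into a rational spectrum are the same as homomorphisms of homotopy groups. So $x\mapsto x\otimes1$ defines a map $\mathrm{ch}:E\to V$. It is natural in $E$, by a homotopy that is unique up to homotopy because $[\Sigma E,V']=0$ for every even $V'$.

For a complex manifold $X$, let $\mathrm{dR}(X)$ be the complex of smooth $V$-valued forms. Let $F^p(X)\subset \mathrm{dR}(X)$ consist of the forms whose $V_j$-component has holomorphic degree $\ge p+j$ for every $j$. By de Rham's theorem, restriction to smooth simplices gives a natural equivalence with the function spectrum:
$$\mathrm{dR}(X)\simeq\operatorname*{holim}_{\Delta^k\to X}\mathrm{dR}(\Delta^k)\simeq V^X .$$
It is multiplicative when $V$ is a commutative ring. Define $E^n_{\mathcal D}(p)(X)$ as $\pi_{-n}$ of the homotopy pullback
$$E^X\times_{\mathrm{dR}(X)}F^p(X).\tag{1.1}$$

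For a variety, define $E^n_{\log}(p)(X)$ in the same way, but keep in $F^p(X)$ only the logarithmic forms. These are the forms that belong to the Dolbeault resolution of $\Omega^\bullet_{\bar X}(\log(\bar X-X))\otimes V$ for some normal crossings compactification $\bar X$. They are closed under $d$, sums, products and pullbacks.

Groups with support in a closed set $Z$ are defined by the homotopy fibre of restriction to $X-Z$.

**Comparison with [HQ].** There the pullback (1.1) is formed in presheaves, and one takes derived sections. Derived sections commute with homotopy pullbacks. On a manifold they give $E^X$ for the constant presheaf, and the Dolbeault complexes for holomorphic forms. On varieties, (1.1) satisfies Nisnevich excision by Lemma 1(a) below, so Nisnevich localization does not change its values [MV, §3.1]. The factors $(2\pi i)^{p+j}$ of [HQ] disappear on rescaling $V_j$ in weight $p$, which respects filtrations and products. So our groups are those of [HQ].

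**Products.** The commutative $H\mathbb C$-algebra $MU\wedge H\mathbb C$ has polynomial homotopy on even generators. It is therefore free, and equivalent to $V$. This makes $\mathrm{ch}:MU\to V$ a map of commutative ring spectra. Since $F^p\cdot F^q\subset F^{p+q}$, (1.1) is a pullback of commutative ring spectra graded by $p$. This gives the products. The map induced by $MU\to H\mathbb Z$ is multiplicative, because a commutative ring map $MU\to H\mathbb C$ is determined on $\pi_0$.

**The exact sequence.** Suppose that $X$ is compact Kähler and $Z=X$, or that $Z$ is closed in a variety $X$. Write $\hat E$ for $E_{\mathcal D}$ or $E_{\log}$ respectively. The spaces have finite homotopy type, so $\mathrm{ch}$ identifies
$$E^n_{\mathbb C}:=E^n_Z(X)\otimes\mathbb C=\bigoplus_jH_Z^{n+2j}(X;\mathbb C)\otimes V_j .$$
By the Hodge decomposition or by (D), the cohomology of the corner $F^p$ of (1.1) injects into $E^n_{\mathbb C}$. Its image is $F^pE^n_{\mathbb C}=\bigoplus_jF^{p+j}H_Z^{n+2j}\otimes V_j$. The long exact sequence of the pullback therefore breaks into short exact sequences
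$$0\to\frac{E^{n-1}_{\mathbb C}}{F^pE^{n-1}_{\mathbb C}+\mathrm{ch}\,E_Z^{n-1}(X)}\xrightarrow{\ \partial\ }\hat E^n_Z(p)(X)\to\{x\in E^n_Z(X):\mathrm{ch}\,x\in F^pE^n_{\mathbb C}\}\to0.\tag{1.2}$$

**Proof of (1).** For $n=2p$ the outer terms of (1.2) are, by definition, $J_E^{2p-1}(X)$ and $\mathrm{Hdg}_E^{2p}(X)$. Naturality follows from that of (1.1). For $E=H\mathbb Z$, (1.1) is the usual cone defining Deligne cohomology.

The Hodge decomposition gives $E^{2p-1}_{\mathbb C}=F^p\oplus\overline{F^p}$. Hence $E^{2p-1}(X)\otimes\mathbb R$ maps isomorphically onto the complex vector space $E_{\mathbb C}^{2p-1}/F^p$. This gives the description of $J_E^{2p-1}(X)$. ∎

## 2. Comparison with topology

**Lemma 1.**

(a) If a morphism of pairs $(X',X'-Z')\to(X,X-Z)$ is an isomorphism on integral cohomology, it is an isomorphism on $E_{\log}$.

(b) Let $G$ be a product of Grassmannians and $N$ a vector bundle on $G$. Then $A^p_G(N)\to MU_G^{2p}(N)$ is bijective. In particular $A^*(G)=MU^{2*}(G)$ and $A^*(\mathrm{pt})=L$.

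(c) Let $P\to X$ be the projective bundle of a vector bundle of rank $r$. Let $\xi\in A^1(P)$ lift the cobordism Chern class of $\mathcal O(1)$. Then $1,\xi,\dots,\xi^{r-1}$ is a basis of $MU^*_{\log}(*)(P)$ over $MU_{\log}^*(*)(X)$.

*Proof.* (a) The pairs have finite homotopy type, so the map is an isomorphism on $E$-cohomology. By strictness it is an isomorphism on each $F^q$. Apply (1.2).

(b) The cohomology of $G$ is spanned by algebraic cycles. By the Thom isomorphism, $H_G^{\rm odd}(N;\mathbb C)=0$ and $H^{2k}_G(N;\mathbb C)=F^kH^{2k}_G(N;\mathbb C)$. Apply (1.2).

(c) The map $(a_k)\mapsto\sum\xi^ka_k$ comes from a map of pullback squares. On the corners $MU$ and $\mathrm{dR}$ it is an equivalence by topology. On the corner $F^p$, filter by the index $j$ of $V_j$. This filtration is finite in each degree. The $V_0$-component of $\mathrm{ch}\,\xi$ is the ordinary class $c_1(\mathcal O(1))$. So the graded pieces are the isomorphisms
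$$\bigoplus_kF^{q-k}H^{m-2k}(X)\to F^qH^m(P)$$
of (D), tensored with $V_j$. ∎

Part (a) applies to torsors under vector bundles, with or without supports. We call this *homotopy invariance*. It also applies to étale maps that are isomorphisms over $Z$, which is Nisnevich excision. In particular Mayer–Vietoris holds, so there are the usual natural products with supports: supports $Z$ and $Z'$ multiply to support $Z\cap Z'$.

This proves (2), once we know that a class $\xi$ exists. One is obtained by restricting the following Thom class of $\mathcal O(1)$ to the zero section.

**Lemma 2.** Vector bundles $N\to X$ of rank $r$ have classes $t(N)\in A^r_X(N)$ that commute with pullback and lift the topological Thom classes.

*Proof.* For the tautological quotient bundle on a Grassmannian, take the unique lift given by Lemma 1(b).

If $X$ is affine, choose a finite list $u$ of sections generating $N$, and pull back from the resulting Grassmannian. Inserting zeros in $u$ does not change the class, by uniqueness on the smaller Grassmannian. Two lists $u,u'$ are joined by the generating list $((1-\lambda)u,\lambda u')$ on $X\times\mathbb A^1$. By homotopy invariance, $t(N)$ is independent of $u$. It is therefore natural on affine varieties.

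In general, choose $\tilde X$ as in (J), and let $t(N)$ be the class that pulls back to $t(N_{\tilde X})$. If $W\to X$ has affine source, then $W\times_X\tilde X$ is affine. Comparing classes there shows that $t(N)$ pulls back to $t(N_W)$. For any $X'\to X$, taking $W=\tilde X'$ now proves naturality. ∎

## 3. Transfers

In this section $A(X)$ denotes the whole bigraded ring $MU^*_{\log}(*)(X)$, and we omit degree shifts.

### Closed embeddings

Let $i:Y\to X$ be a closed embedding of varieties, with normal bundle $\pi:N\to Y$. Let $\mathrm{Def}(X,Y)$ be the blow-up of $X\times\mathbb A^1$ along $Y\times0$, minus the strict transform of $X\times0$. It is smooth over $\mathbb A^1$ and contains $Y\times\mathbb A^1$. Its fibres over $0$ and $1$ are $N$ and $X$.

For $Z\subset Y$ closed, both restrictions
$$A_Z(N)\longleftarrow A_{Z\times\mathbb A^1}(\mathrm{Def}(X,Y))\longrightarrow A_Z(X)\tag{3.1}$$
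are isomorphisms by Lemma 1(a). Indeed, in integral cohomology the Thom isomorphism identifies them with restrictions $H^*_{Z\times\mathbb A^1}(Y\times\mathbb A^1)\to H^*_Z(Y)$. Define
$$i_*:A_Z(Y)\to A_Z(N)\cong A_Z(X),\qquad a\mapsto\pi^*a\cdot t(N).$$
This commutes with enlarging supports, and $\mathrm{id}_*=\mathrm{id}$.

**Lemma 3.**

(a) $i_*$ commutes with pullback along maps transverse to $Y$.

(b) $i_*(i^*x\cdot a)=x\cdot i_*a$ for $x\in A(X)$.

(c) $i_*$ lifts the topological transfer.

(d) If $j:Z\to Y$ is a closed embedding of varieties, then $(ij)_*=i_*j_*$ as maps $A(Z)\to A_Z(X)$.

*Proof.* A transverse map induces a map of deformation spaces and pulls $N$ back to the new normal bundle. This gives (a). For (b), pull $x$ back to $\mathrm{Def}(X,Y)$, and note that its restriction to $N$ is $\pi^*i^*x$. For (c), the topological transfer commutes with both restrictions in (3.1), and on $N$ it is multiplication by the Thom class.

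For (d), consider the defect $\delta(a)=(ij)_*a-i_*j_*a\in A_Z(X)$. By (a) it commutes with transverse pullback. Apply this to the family
$$Z\times\mathbb A^1\subset\mathrm{Def}(Y,Z)\subset\mathrm{Def}(X,Z),$$
whose members are smooth over $\mathbb A^1$, and to the pullback of $a$ to $Z\times\mathbb A^1$. By (3.1) for $Z\subset X$, it suffices to treat the fibre over $0$. So assume that $X$ is a vector bundle over $Z$ and that $Y$ is a subbundle.

Now $a$ extends to $X$, so by (b) we may take $a=1$. By (J) and homotopy invariance we may take $Z$ affine. Then $X=Y\oplus Y'$, and both summands are pulled back from Grassmannians. So we may take $Z$ to be a product of two Grassmannians. There $\delta(1)$ vanishes in $MU$ by (c), and hence in $A$ by Lemma 1(b). ∎

From now on we forget supports.

### Projective morphisms

Let $P$ be a product of projective spaces. By Lemma 1,
$$A(P\times X)=MU^{2*}(P)\otimes_LA(X).$$
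Tensoring the topological transfer $MU^{2*}(P)\to L$ with $A(X)$ defines a map $\int_P:A(P\times X)\to A(X)$. It is $A(X)$-linear, natural in $X$, and lifts the topological transfer. Also $\int_{P'\times P}=\int_P\int_{P'}=\int_{P'}\int_P$.

For a closed embedding $i:Y\to W$ and any morphism $g:Y\to P$, we claim that
$$\int_P(1\times i)_*=i_*\int_P,\qquad\int_P(g,i)_*=i_*.\tag{3.2}$$
The first identity holds because $(1\times i)_*(u\times a)=u\times i_*a$, by Lemma 3(a,b).

For the second, factor $(g,i)=(1\times i)\circ(g,1)$. By the first identity and Lemma 3(b,d), it suffices to show that $\int_P(g,1)_*1=1$. The graph $(g,1)$ is a transverse pullback of the diagonal of $P$, so we may take $Y=P$ and $g=\mathrm{id}$. The identity is then one in $A^0(P)=MU^0(P)$, where it holds by functoriality of topological transfers.

Let $f:Y\to X$ be a projective morphism of quasi-projective varieties. Choose $g:Y\to P$ such that $(g,f)$ is a closed embedding, and set
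$$f_*=\int_P(g,f)_*.$$
If $g':Y\to P'$ is another choice, (3.2) shows that both choices give $\int_{P'\times P}(g',g,f)_*$. So $f_*$ is well defined, and it agrees with the earlier definition for closed embeddings.

The projection formula, transverse base change and compatibility with topology hold for both factors, hence for $f_*$. If $h:Z\to Y$ is projective and $(g',h):Z\to P'\times Y$ is a closed embedding, then (3.2) and Lemma 3(d) give
$$f_*h_*=\int_P(g,f)_*\int_{P'}(g',h)_*=\int_{P'\times P}(g',gh,fh)_*=(fh)_*.$$

For a line bundle $\mathcal L$ with zero section $s$, put $c_1(\mathcal L)=s^*s_*1$. This class is natural and lifts the topological Chern class, so Lemma 1(c) applies with $\xi=c_1(\mathcal O(1))$.

Thus $A^*$ is an additive functor to graded rings, with functorial transfers, the projection formula, transverse base change, homotopy invariance and the projective bundle formula. Algebraic cobordism is the universal such functor [LM, Definition 1.1.2 and Theorem 1.2.6]. This gives the map $\Omega^*\to A^*$, $[f]\mapsto f_*1$, and proves (3). ∎

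## 4. Quillen's theorem for Hodge filtered cobordism

**Proposition 4.** Let $Y$ be a connected variety. Then $B^p(Y)=0$ for $p<0$, and restriction to any point is an isomorphism $B^0(Y)\cong\mathbb Z$.

*Proof.* Let $x\in A^p(Y)$ with $p\le0$. After subtracting an element of $L$, we may assume that $x$ vanishes at the chosen point. We must show that $x\in IA^*(Y)$.

For a cobordism class $u$, expand $\mathrm{ch}\,u$ in a homogeneous basis of $L$. Call the resulting ordinary cohomology classes the *coefficients* of $u$. By (1.2), a class $u\in MU^{2q}(Y)$ lifts to $A^q(Y)$ exactly when its coefficients lie in the subring
$$R=\bigoplus_kF^kH^{2k}(Y;\mathbb C).$$

Let $K$ be the base-point component of the CW complex representing $MU^{2p}$, and let $\iota\in MU^{2p}(K)$ be the universal class. Let $g:Y\to K$ classify the image of $x$. The homotopy groups of $K$ are finitely generated and lie in positive even degrees. The coefficients of $\iota$ define a map from $K$ to a product of spaces $K(\mathbb Q,2k)$, which is an isomorphism on rational homotopy by the definition of $\mathrm{ch}$. They therefore generate the algebra $H^*(K;\mathbb C)$. Since $g^*\iota$ lifts to $x$, we obtain
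$$g^*H^*(K;\mathbb C)\subset R.$$

Up to homotopy, $g$ lands in a finite connected subcomplex $K_0$. Enlarge $K_0$ so that the finite-dimensional kernel of $H_*(Y;\mathbb C)\to H_*(K;\mathbb C)$ already dies in $K_0$. Dually, $H^*(K_0;\mathbb C)$ and $H^*(K;\mathbb C)$ then have the same image in $H^*(Y;\mathbb C)$. Hence $g^*u$ lifts to $A^*(Y)$ for *every* $u\in MU^{2*}(K_0)$.

By (Q), write $\iota|_{K_0}=\sum v_ku_k$ with $v_k\in I$. Lift each $g^*u_k$ to $x_k\in A^*(Y)$. Then $x-\sum v_kx_k$ vanishes in $MU^{2p}(Y)$. By (1.2) it equals $\partial h$ for some
$$h\in\bigoplus_{j\ge0}H^{2p-1+2j}(Y;\mathbb C)\otimes\pi_{2j}MU .$$
The summand $j=0$ is zero because $2p-1<0$. The map $\partial$ is $L$-linear because (1.1) is a pullback of rings. Hence $\partial h\in IA^*(Y)$, and so $x\in IA^*(Y)$. ∎

## 5. The cycle map

All varieties are now quasi-projective. The theory $B^*$ inherits from $A^*$ its pullbacks and transfers, their identities, homotopy invariance and the projective bundle formula.

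**Step 1: definition and pushforward.** Let $v:W'\to W$ be a surjective projective morphism of connected varieties. By Proposition 4, in $B^*(W)$ we have
$$v_*1=\begin{cases}\deg v&\text{if }\dim W'=\dim W,\\0&\text{if }\dim W'>\dim W.\end{cases}\tag{5.1}$$
For the first case, restrict to a general point and use base change.

For an irreducible closed set $Z\subset X$, choose a projective resolution $\tilde Z\to Z$ and put $\mathrm{cl}[Z]=(\tilde Z\to X)_*1$. Extend linearly to cycles.

Let $f:W\to X$ be projective, with $W$ a connected variety and $f(W)=Z$. Choose a variety $W'$, projective and birational over $W$, that maps to $\tilde Z$ over $Z$. Applying (5.1) to $W'\to W$ and $W'\to\tilde Z$ gives
$$f_*1=\mathrm{cl}(f_*[W]).\tag{5.2}$$
So $\mathrm{cl}$ is independent of the resolutions and commutes with projective pushforward.

**Step 2: divisors and rational equivalence.** In $B^*$ we have $c_1(\mathcal L\otimes\mathcal L')=c_1(\mathcal L)+c_1(\mathcal L')$. Indeed, by (J) it suffices to check this on $\mathbb P^m\times\mathbb P^m$, where $B^*$ is integral cohomology by Lemma 1(b).

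Next, $c_1(\mathcal O(D))=\mathrm{cl}(D)$ for every divisor $D$ on a variety $W$. If $D$ is smooth, its defining section $\sigma$ is transverse to the zero section $s$. Homotopy invariance and base change then give $s^*s_*1=\sigma^*s_*1=\mathrm{cl}(D)$. In general, choose a log resolution $u:W'\to W$, so that $u^*D$ has smooth components. By (5.1) and additivity,
$$c_1(\mathcal O(D))=u_*c_1(\mathcal O(u^*D))=u_*\mathrm{cl}(u^*D)=\mathrm{cl}(D).$$

Rational equivalence is generated by pushforwards of principal divisors on resolutions. So $\mathrm{cl}$ descends to $CH^*$. By the projection formula, applied to the generators $f_*[W]$, it also commutes with multiplication by $c_1(\mathcal L)$.

**Step 3: pullback.** By (5.2) and base change, $\mathrm{cl}$ commutes with smooth pullback, and in particular with restriction to open sets.

Any morphism extends to smooth projective compactifications, and cycles extend by closure. It then factors as its graph followed by a smooth projection. So it suffices to treat a closed embedding $i:Y\to X$ of connected projective varieties that has a retraction $r:X\to Y$. Let $c$ be its codimension.

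Let $M$ be the blow-up of $X\times\mathbb P^1$ along $Y\times0$, and let $b:M\to X$ be the projection. The exceptional divisor $j:Q\to M$ is a $\mathbb P^c$-bundle $q:Q\to Y$, with $bj=iq$ and hence $q=rbj$. Put $e=c_1(\mathcal O(Q))=j_*1$ and $\xi=-j^*e=c_1(\mathcal O_Q(1))$. In both $CH^*$ and $B^*$, the projection formula gives
$$q_*(\xi^k\,j^*z)=(rb)_*\big((-e)^k\,e\,z\big).$$
The map $\mathrm{cl}$ commutes with pushforwards and with multiplication by $e$ and $\xi$. So for $z\in CH^*(M)$, the element $w=j^*\mathrm{cl}(z)-\mathrm{cl}(j^*z)$ satisfies $q_*(\xi^kw)=0$ for all $k\ge0$.

This forces $w=0$. To see it, write $w=\sum_{m=0}^c\xi^mq^*w_m$. We have $q_*\xi^m=0$ for $m<c$ and $q_*\xi^c=1$, in $CH^*$ and hence in $B^*$. If $m$ were the largest index with $w_m\ne0$, we would get $q_*(\xi^{c-m}w)=w_m\neq0$.

Now take $z=b^*\alpha$ with $\alpha\in CH^*(X)$. Since $q$ is smooth,
$$j^*\mathrm{cl}(z)=\mathrm{cl}(q^*i^*\alpha)=q^*\mathrm{cl}(i^*\alpha).$$
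Restrict $\mathrm{cl}(z)$ to the strict transform $Y\times\mathbb A^1\subset M$.

* The fibre over $0$ is a section of $q$, so there we get $\mathrm{cl}(i^*\alpha)$.
* The fibre over $1$ lies in the open set $X\times(\mathbb P^1-0)$, on which $b$ is smooth. So there we get $i^*\mathrm{cl}(\alpha)$.

By homotopy invariance the two classes are equal.

**Step 4: products.** Clearly $\mathrm{cl}[X]=1$. For a generator $\alpha=f_*[W]$ and any $\beta\in CH^*(X)$,
$$\mathrm{cl}(\alpha\beta)=\mathrm{cl}(f_*f^*\beta)=f_*f^*\mathrm{cl}(\beta)=\mathrm{cl}(\alpha)\,\mathrm{cl}(\beta).$$

**Step 5: the Deligne–Beilinson class.** Let $\theta:A^*(X)\to H^{2*}_{\mathcal D}(X;\mathbb Z(*))$ be the ring map to Deligne–Beilinson cohomology induced by $MU\to H\mathbb Z$. It kills $I$, by (1.2) for a point, so it factors through $B^*(X)$.

Let $Z\subset X$ be irreducible of codimension $p$, and let $f:\tilde Z\to X$ be given by a resolution of $Z$. We have $H_Z^{2p-1}(X;\mathbb C)=0$ and $H_Z^{2p}(X;\mathbb Z)=\mathbb Z[Z]$. By (1.2), $H^{2p}_{\mathcal D,Z}(X;\mathbb Z(p))$ injects into $\mathbb Z[Z]$. It is therefore generated by the lift of $[Z]$ whose image on $X$ is the cycle class $\mathrm{cl}_{\mathcal D}(Z)$ ([B, §1.9]; see also [EV, §7]).

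Both $\theta(f_*1)$ and $\mathrm{cl}_{\mathcal D}(Z)$ commute with restriction to open sets, so we may assume that $X$ is projective. By base change, $f_*1$ vanishes on $X-Z$. Hence $\theta(f_*1)$ comes from a class supported on $Z$, and equals $m\,\mathrm{cl}_{\mathcal D}(Z)$ for some integer $m$.

Both $\theta(f_*1)$ and $\mathrm{cl}_{\mathcal D}(Z)$ map to $[Z]\in H^{2p}(X;\mathbb Z)$. This class has infinite order because $Z$ has positive degree. So $m=1$. This proves (4) and completes the proof of the theorem. ∎
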